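\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\bk}{{\bf k}}

\begin{document}
\title{Coefficients of Chiral Perturbation Theory\\ from a Positive Left--Right Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the large $N_C$ and chiral limits, the correlator of a left-handed and a
right-handed current is shown to be the Fourier transform of a probability
density on a plane. The inputs are meson poles, null-plane current algebra and
the short-distance behavior of QCD. No model of the spectrum is used. The result
fixes the sign of the chiral coefficient of this correlator at every order and
gives infinitely many inequalities among these coefficients, starting with
$C_{87}>L_{10}^2/2F^2$. It also gives $m_\rho\le m_{a_1}$ and
$121\alpha F^2/[864\pi(m^2_{\pi^+}-m^2_{\pi^0})]\le -L_{10}\le 2L_9$.
\end{abstract}

\newpage
Chiral perturbation theory (ChPT) [1] describes the Goldstone bosons of QCD by a
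Lagrangian whose coefficients are left free by symmetry. The terms relevant here are
\begin{align}
{\cal L}={}&{F^2\over4}{\rm Tr}\,D_\mu UD^\mu U^\dagger
-iL_9{\rm Tr}(F^R_{\mu\nu}D^\mu UD^\nu U^\dagger+F^L_{\mu\nu}D^\mu U^\dagger D^\nu U)
\nonumber\\
&+L_{10}{\rm Tr}(U^\dagger F^R_{\mu\nu}UF^{L\mu\nu})+\cdots,
\end{align}
with $F\simeq92$ MeV. The coefficient $L_9$ gives the slope of the pion charge form
factor, $G_\pi(Q^2)=1-2L_9Q^2/F^2+\cdots$, where $Q^2=-q^2$. The coefficient $L_{10}$
is the first of an infinite sequence contained in
\begin{equation}
2i\int d^4x\,e^{iqx}\langle0|T\,\bar d_L\gamma^\mu u_L(x)\,\bar u_R\gamma^\nu d_R(0)|0\rangle
=(q^\mu q^\nu-g^{\mu\nu}q^2)\Pi_{LR}(Q^2).
\label{pi}
\end{equation}
For massless quarks and at leading order in $1/N_C$, the sequence is defined by
\begin{equation}
W(Q^2)\equiv-{Q^2\Pi_{LR}(Q^2)\over F^2}=\sum_{j\ge0}(-1)^jw_jQ^{2j},
\label{W}
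\end{equation}
\[
w_0=1,\qquad w_1=-{4L_{10}\over F^2},\qquad w_2={8C_{87}\over F^2}.
\]
Here $C_{87}$ belongs to the $O(p^6)$ Lagrangian [2], and $w_j$ first appears at
$O(p^{2j+2})$. Some determinations are collected in Table 1.

\begin{table}[h]
\begin{center}
\caption{Values from data and from models}
\begin{tabular}{|l|c|c|c|}\hline
&$10^3L_9$&$10^3L_{10}$&$10^3C_{87}$ (GeV$^{-2}$)\\ \hline
Fit [1], as quoted in [3]&$7.4\pm0.7$&$-6.0\pm0.7$&\\ \hline
$\tau$ decays at $O(p^6)$ [4]&&$-4.06\pm0.39$&$4.89\pm0.19$\\ \hline
Lowest meson dominance [5]&&$-5.4$&$5.3$\\ \hline
Effective chiral theory [3]&$8.3$&$-7.1$&\\ \hline
\end{tabular}
\end{center}
\end{table}

Li [3] calculated the ten $O(p^4)$ coefficients at leading order in $1/N_C$ from an
effective theory of pseudoscalar, vector and axial-vector mesons. The calculation
rests on an ansatz relating meson fields to quark operators, which has not been
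derived from QCD. Resonance saturation [5] and quark models [6] need comparable
assumptions. It is therefore important to know which properties of the coefficients
belong to large $N_C$ QCD itself.

Table 2 lists general results of this kind. Positivity of pion scattering constrains
$L_{1,2,3}$ [7], and five- and six-pion amplitudes have recently led to a lower bound
on $L_2$ [8]. An upper bound on $L_9$ follows once a scale for the onset of
perturbation theory is chosen [9]. The combination $L_9+L_{10}$ escaped the
pion--photon analysis of Ref.~[10], whose authors suggested trying off-shell currents
or more general sources.

\begin{table}[h]
\begin{center}
\caption{Earlier constraints that use no model of the spectrum}
\begin{tabular}{|l|l|}\hline
Input&Result\\ \hline
Four-pion amplitude [7]&$L_2\ge0$, $L_3\ge-3L_2$, upper bounds in units of $F^2/m_\rho^2$\\ \hline
Multi-pion amplitudes [8]&$L_2\ge N_C/192\pi^2$\\ \hline
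Pion form factor [9]&upper bound on $L_9$\\ \hline
Euclidean measure [11]&$W(Q^2)\ge0$\\ \hline
Short distances [12]&$W=O(Q^{-4})$ up to logarithms\\ \hline
\end{tabular}
\end{center}
\end{table}

The work closest to the present one concerns the last two rows. These are Witten's
inequality [11] and the Weinberg sum rules [12]. Knecht and de Rafael [13] showed that
at large $N_C$ they allow either sign of $L_{10}$, and that they allow the lightest
spin-one meson to be axial. The sign $L_{10}<0$, which is that of a positive
electroweak $S$ parameter, has been proved within classes of holographic models [14].

This paper derives a different positivity property. Under the assumptions (A)--(C)
stated below,
\begin{equation}
W(\bk^2)=\int d^2r\,e^{i\bk\cdot{\bf r}}\,p(r),\qquad p(r)\ge0,\qquad\int d^2r\,p(r)=1,
\label{main}
\end{equation}
where $\bk$ and ${\bf r}$ are two-dimensional vectors. Witten's inequality holds in
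momentum space, and Eq.~(\ref{main}) is its counterpart in position space. It
constrains all the $w_j$ at once and excludes the inverted spectra of Ref.~[13].

\medskip
We begin with the assumptions. There are three massless flavors, chiral symmetry is
broken to $SU(3)_V$, and only the leading order in $1/N_C$ is kept. We use the
conserved currents
\begin{equation}
L^\mu=\bar u_L\gamma^\mu d_L,\qquad
R^\mu=\bar u_R\gamma^\mu u_R-\bar s_R\gamma^\mu s_R .
\end{equation}
The first creates $u\bar d$ mesons. The second measures the right-handed quark in them.

\medskip\noindent
(A) Current correlators are meromorphic. Their poles are $q\bar q$ mesons, and their
residues factorize. The two-point functions have the short-distance behavior of QCD.

\medskip
This is the usual description of confinement at large $N_C$ [15]. With
$\langle V|\bar u\gamma^\mu d|0\rangle=\sqrt2F_Vm_V\epsilon^{*\mu}$, and $F_A$ defined
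in the same way, it gives
\begin{equation}
F^2W(Q^2)=F^2-\sum_V{F_V^2Q^2\over m_V^2+Q^2}+\sum_A{F_A^2Q^2\over m_A^2+Q^2}.
\label{spec}
\end{equation}
It also implies that $W$ is integrable in $Q^2$, and that $\sum F_V^2/m_V^4$ and
$\sum F_A^2/m_A^4$ are finite.

Let $n$ and $\bar n$ be null vectors with $n\cdot\bar n=1$. Let $k^\mu$ be orthogonal
to both, with components $\bk$, so that $k\cdot k=-\bk^2$. The momentum
\begin{equation}
q(s,\bk)=\bar n+k+{\textstyle{1\over2}}(s+\bk^2)\,n
\label{q}
\end{equation}
has $q^2=s$ and $n\cdot q=1$. Write $|b,\bk\rangle$ for a $u\bar d$ meson of momentum
$q(m_b^2,\bk)$, where the label $b$ includes the light-front helicity. The matrix
\begin{equation}
\rho_{ab}(\bk_2-\bk_1)={\textstyle{1\over2}}\langle a,\bk_2|\,n\cdot R(0)\,|b,\bk_1\rangle
\end{equation}
depends only on $\bk_2-\bk_1$, by invariance under transverse boosts. The momentum
transfer $\Delta$ obeys $n\cdot\Delta=0$. Hence the Goldstone pole
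$\Delta^\mu/\Delta^2$ of $R^\mu$ drops out, and all quantities at $\bk_1=\bk_2$ are
defined by continuity. We regard $\rho(\bk)$ as an operator on the Hilbert space
${\cal H}$ with orthonormal basis $|b\rangle$.

\medskip\noindent
(B) Single mesons saturate the null-plane current algebra:
\begin{equation}
\rho(\bk)\rho(\bk')=\rho(\bk+\bk'),\qquad \rho(\bk)^\dagger=\rho(-\bk).
\label{B}
\end{equation}

These are the sum rules of Fubini, Dashen and Gell-Mann [16] at large $N_C$. The
null-plane densities of $\bar u_R\gamma^\mu s_R$ and $\bar s_R\gamma^\mu u_R$ have the
density of $R^\mu$ as their commutator. Take this relation between $u\bar d$ mesons.
One ordering passes through $s\bar d$ mesons and, by flavor symmetry, gives
$\rho(\bk)\rho(\bk')$. The other ordering requires the exotic flavor
$uu\bar d\bar s$ and is suppressed by $1/N_C$. The sum rules converge when the leading
meson Regge intercept is below one, as is also assumed in Refs.~[7--10].

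Eq.~(\ref{B}) says that $\rho(0)$ is a projector and that $\|\rho(\bk)\|\le1$. In parton
language it expresses the positivity of the quark density in the transverse plane [17]
in the absence of sea quarks. For the pion, $2\rho_{\pi\pi}(\bk)=G_\pi(\bk^2)$. The
positivity of the Fourier transform of $G_\pi$ is known [18]. The new step is to apply
Eq.~(\ref{B}) to states created by a current, chosen so that a Ward identity reduces
the matrix element to $W$.

For this purpose define
\begin{equation}
\Gamma^{\nu\mu}=i^2\int d^4x\,d^4y\,e^{iq_2x-iq_1y}
\langle0|T\,L^{\nu\dagger}(x)\;n\cdot R(0)\;L^\mu(y)|0\rangle,
\end{equation}
with $q_i=q(s_i,\bk_i)$ and $\Delta=q_2-q_1$, and set
\begin{equation}
{\cal T}(s_2,s_1)=k_{2\nu}\Gamma^{\nu\mu}k_{1\mu}.
\end{equation}
The correlator $\langle LRL\rangle$ vanishes to all orders of perturbation theory. We
use the subtraction that respects this property, so it has no anomalous contact term.
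Since $\Delta^2=-(\bk_2-\bk_1)^2$ does not depend on the $s_i$, the only singularities
of ${\cal T}$ at fixed $\bk_i$ are the meson poles in $s_1$ and $s_2$.

\medskip\noindent
(C) At fixed $\bk_1$ and $\bk_2$, the function ${\cal T}$ obeys a once-subtracted
dispersion relation in either $s_i$ and vanishes as $s_i\to-\infty$. Its residues in one
variable have the same properties in the other. Also
${\cal T}(-\Lambda^2,-\Lambda^2)\to0$ as $\Lambda\to\infty$.

\medskip
QCD power counting [12,19] gives (C) with room to spare. We have
\[
\Delta=k_2-k_1+\zeta n,\qquad 2\zeta=s_2-s_1+\bk_2^2-\bk_1^2 .
\]
The current $R$ is conserved and commutes with $L$, so $n\cdot R$ may be replaced by
$-(k_2-k_1)\cdot R/\zeta$. Thus ${\cal T}$ is $1/\zeta$ times purely transverse
components of a correlator of dimension one. These components grow at most like
$|s_i|^{1/2}$ up to logarithms, and ${\cal T}$ decreases. The same counting applies to
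the residues. For $\bk_1=\bk_2$ the transverse amplitude is replaced by that for
emitting a Goldstone boson, as in Eq.~(\ref{H}) below.

In the remaining limit $s_1=s_2=-\Lambda^2$, the transfer $\Delta$ is fixed and the
operator product expansion of $L^\dagger L$ applies. Its leading contributing term is a
left-handed current with a coefficient of order $q^\alpha/q^2$. The correlator of this
current with $n\cdot R$ is proportional to $n_\beta$. Because $n\cdot q=1$, the result is
${\cal T}=O(\Lambda^{-2})$.

\medskip
We now derive Eq.~(\ref{main}) by evaluating ${\cal T}$ in two ways. The first uses the
Ward identities. The current $L^0$ commutes with $R$, and its equal-time commutator with
$L^{\nu\dagger}$ is $L_3^\nu=\bar u_L\gamma^\nu u_L-\bar d_L\gamma^\nu d_L$. Therefore
\begin{equation}
\Gamma^{\nu\mu}q_{1\mu}
=i\int d^4x\,e^{i\Delta x}\langle0|T\,L_3^\nu(x)\,n\cdot R(0)|0\rangle
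=-{F^2\over2}W(-\Delta^2)\,n^\nu .
\label{ward1}
\end{equation}
The last step uses Eq.~(\ref{pi}), flavor symmetry and $n\cdot\Delta=0$. In the same way,
\begin{equation}
q_{2\nu}\Gamma^{\nu\mu}=-{F^2\over2}W(-\Delta^2)\,n^\mu .
\label{ward2}
\end{equation}

Choose $s_i=-\bk_i^2$, with $\bk_i\ne0$. By Eq.~(\ref{q}) we then have $k_i=q_i-\bar n$
and $\bar n\cdot q_i=0$. At this point
\begin{equation}
\bar n_\nu\Gamma^{\nu\mu}\bar n_\mu=0 .
\label{zero}
\end{equation}
To see this, note that a covariant tensor of rank three built from $q_1$ and $q_2$ is a
combination of
\[
q^\nu q^\rho q^\mu,\qquad g^{\nu\rho}q^\mu,\qquad
\epsilon^{\nu\rho\mu\alpha}q_\alpha,\qquad
\epsilon^{\nu\rho\alpha\beta}q_{1\alpha}q_{2\beta}\,q^\mu
\]
and their permutations, where each $q$ is $q_1$ or $q_2$. Contract with
$\bar n_\nu n_\rho\bar n_\mu$. Every term then contains $\bar n\cdot q_i$, or $\bar n^2$,
or an $\epsilon$ tensor with two factors of $\bar n$, and so it vanishes. The case of
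parallel $\bk_i$ follows by continuity.

Expanding $(q_2-\bar n)_\nu\Gamma^{\nu\mu}(q_1-\bar n)_\mu$ with
Eqs.~(\ref{ward1})--(\ref{zero}) gives $-{1\over2}F^2W(1-1-1+0)$, that is,
\begin{equation}
{\cal T}(-\bk_2^2,-\bk_1^2)={F^2\over2}\,W\big((\bk_2-\bk_1)^2\big).
\label{exact}
\end{equation}
This identity holds at all transverse momenta. Its right side depends only on their
difference.

The second evaluation uses the meson poles. Put
$c_b(\bk)=\langle b,\bk|k\cdot L(0)|0\rangle$ and
\begin{equation}
\psi_\Lambda(\bk)=\sum_bc_b(\bk)
\left[{1\over m_b^2+\bk^2}-{1\over m_b^2+\Lambda^2}\right]|b\rangle .
\end{equation}
For the pion $|c_\pi|=F\bk^2/\sqrt2$. For a spin-one meson the sum of $|c_b|^2$ over
helicities is ${1\over2}F_b^2(m_b^2\bk^2+\bk^4)$. The bracket falls like $m_b^{-4}$, so
by (A) the vector $\psi_\Lambda(\bk)$ has finite norm in ${\cal H}$.

Apply the dispersion relation in $s_1$, subtracted at $-\Lambda^2$. Then apply the one in
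$s_2$ to each residue. The result is
\begin{align}
&{\cal T}(-\bk_2^2,-\bk_1^2)-{\cal T}(-\bk_2^2,-\Lambda^2)
-{\cal T}(-\Lambda^2,-\bk_1^2)+{\cal T}(-\Lambda^2,-\Lambda^2)\nonumber\\
&\qquad=2\,\langle\psi_\Lambda(\bk_2)|\,\rho(\bk_2-\bk_1)\,|\psi_\Lambda(\bk_1)\rangle .
\label{disp}
\end{align}
The iterated sum equals this matrix element because $\rho$ is bounded and both vectors
are normalizable. By (B), $\rho(\bk_2-\bk_1)=\rho(-\bk_2)^\dagger\rho(-\bk_1)$. Define
\begin{equation}
v_\Lambda(\bk)={2\over F}\,\rho(-\bk)\,\psi_\Lambda(\bk).
\end{equation}
By (C) the last three terms on the left of Eq.~(\ref{disp}) vanish as
$\Lambda\to\infty$. Comparison with Eq.~(\ref{exact}) gives
\begin{equation}
\lim_{\Lambda\to\infty}\langle v_\Lambda(\bk_2)|v_\Lambda(\bk_1)\rangle
=W\big((\bk_2-\bk_1)^2\big).
\label{gram}
\end{equation}

For any finite set of points $\bk_i$ and complex numbers $z_i$ it follows that
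\begin{equation}
\sum_{i,j}z_i^*z_j\,W\big((\bk_i-\bk_j)^2\big)
=\lim_{\Lambda\to\infty}\Big\|\sum_jz_jv_\Lambda(\bk_j)\Big\|^2\ge0 .
\end{equation}
The restriction $\bk_i\ne0$ is removed by translating all the points. Thus $W(\bk^2)$ is
a continuous positive-definite function on the plane with $W(0)=1$. By Bochner's theorem
it is the Fourier transform of a probability measure. Since $W$ is integrable, the
measure has a continuous density $p(r)$. This proves Eq.~(\ref{main}).

\medskip
The first consequence concerns the spectrum. The Fourier transform of Eq.~(\ref{spec})
at $r>0$ is
\begin{equation}
2\pi F^2p(r)=\sum_VF_V^2m_V^2K_0(m_Vr)-\sum_AF_A^2m_A^2K_0(m_Ar)\ \ge\ 0 .
\label{K0}
\end{equation}
Both sums converge exponentially. If some axial meson were lighter than every vector
meson, the lightest such state would dominate at large $r$ and make $p$ negative.
Therefore
\begin{equation}
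m_\rho\le m_{a_1},
\label{mass}
\end{equation}
where $\rho$ and $a_1$ denote the lightest spin-one mesons coupled to the vector and
axial currents.

The three-state spectra of Ref.~[13] show what has been gained. They can be written as
\begin{equation}
W={1+cQ^2\over(1+Q^2/m_1^2)(1+Q^2/m_2^2)(1+Q^2/m_3^2)},\qquad m_1<m_2<m_3 .
\end{equation}
Witten's inequality and both Weinberg sum rules hold for every $c\ge0$. The lightest
state is axial for $c>1/m_1^2$, and $L_{10}$ is positive for $c>\sum_i1/m_i^2$.
Eq.~(\ref{mass}) excludes the whole range $c>1/m_1^2$, including the part in which
$L_{10}$ is still negative. For $c\le1/m_1^2$,
\[
{1+cQ^2\over1+Q^2/m_1^2}=cm_1^2+{1-cm_1^2\over1+Q^2/m_1^2},
\]
so $W$ is a product of Fourier transforms of probability measures and
Eq.~(\ref{main}) holds. Within this family it removes exactly the inverted spectra.

\medskip
We turn to the coefficients. The density $p$ falls exponentially, and the angular
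integral in Eq.~(\ref{main}) gives $W=\langle J_0(Qr)\rangle$, where the brackets denote
the average with weight $p$. Expanding the Bessel function,
\begin{equation}
\mu_j\equiv(j!)^2w_j=\big\langle(r^2/4)^j\big\rangle .
\end{equation}
In particular,
\begin{equation}
L_{10}=-{F^2\over16}\langle r^2\rangle,\qquad C_{87}={F^2\over512}\langle r^4\rangle .
\label{mom}
\end{equation}
For any nonzero real polynomial $P$, the averages of $P(r^2/4)^2$ and of
$r^2P(r^2/4)^2$ are strictly positive. Hence, for every $N\ge0$,
\begin{equation}
\det(\mu_{i+j})_{i,j=0}^N>0,\qquad\det(\mu_{i+j+1})_{i,j=0}^N>0 .
\label{hankel}
\end{equation}
Every $w_j$ is positive, although by Eq.~(\ref{spec}) it is a difference of two
resonance sums,
\[
F^2w_j=\sum_V{F_V^2\over m_V^{2j}}-\sum_A{F_A^2\over m_A^{2j}}\qquad(j\ge1).
\]
The first two nonlinear conditions in Eq.~(\ref{hankel}) are
\begin{equation}
C_{87}>{L_{10}^2\over2F^2},\qquad w_1w_3>{4\over9}w_2^2 .
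\label{C87}
\end{equation}
Jensen's inequality also gives $w_j>w_1^j/(j!)^2$ for all $j\ge2$.

\medskip
The size of $L_{10}$ can be bounded as well. To first order in $\alpha$, the
electromagnetic mass difference of the pions is [20]
\begin{equation}
\delta m_\pi^2\equiv m_{\pi^+}^2-m_{\pi^0}^2={3\alpha\over4\pi}I,\qquad
I=\int_0^\infty dQ^2\,W(Q^2)=4\pi p(0).
\label{das}
\end{equation}
Witten's inequality $W\ge0$ implies $p(r)\le p(0)$. A probability density of limited
height cannot have an arbitrarily small second moment. To obtain a good constant we use
\begin{equation}
{2J_1(z)\over z}\ \ge\ {11\over27}-{z^2\over72}
+{16\over27}J_0\Big({\sqrt3\over2}z\Big)\qquad(z\ge0).
\label{bessel}
\end{equation}

To prove Eq.~(\ref{bessel}), consider the quadrature rule
\begin{equation}
\int_0^1f(\tau)\,d\tau\ \simeq\ {11\over27}f(0)+{1\over18}f'(0)+{16\over27}f(3/4),
\label{quad}
\end{equation}
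which is exact for cubic polynomials. Let $P$ be the cubic that matches $f$ and $f'$ at
$0$ and at $3/4$. Then
$f(\tau)-P(\tau)=f^{(4)}(\xi)\,\tau^2(\tau-3/4)^2/24$ for some $\xi\in[0,1]$. So the left
side of Eq.~(\ref{quad}) is at least the right side whenever $f^{(4)}\ge0$.

Take $f(\tau)=J_0(z\sqrt\tau)$. Its integral is $2J_1(z)/z$, and
\[
f'(0)=-{z^2\over4},\qquad
f^{(4)}(\tau)=\Big({z\over2}\Big)^4{J_4(z\sqrt\tau)\over\tau^2}.
\]
The first positive zero of $J_4$ is $7.588\ldots$, so Eq.~(\ref{bessel}) holds for
$z\le7.5$. For $z\ge7.5$ use $|J_1|<0.6$, together with $J_0(x)<0.31$ for $x\ge3$. The left
side of Eq.~(\ref{bessel}) then exceeds $-0.16$, while the right side is below
$0.408-0.781+0.184=-0.189$. This completes the proof.

Now put $z=r\sqrt t$ with $t>0$, and average Eq.~(\ref{bessel}) with the weight $p$.
Using $W\ge0$ in the first and last steps,
\begin{align}
I\ \ge\ \int_0^tdQ^2\,W
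&\ \ge\ {11\over27}t-{\langle r^2\rangle\over72}t^2+{16\over27}\,t\,W(3t/4)\nonumber\\
&\ \ge\ {11\over27}t-{\langle r^2\rangle\over72}t^2 .
\end{align}
The choice $t=44/(3\langle r^2\rangle)$ gives $I\langle r^2\rangle\ge242/81$. With
Eqs.~(\ref{mom}) and (\ref{das}) this is
\begin{equation}
-L_{10}\ \ge\ {121\over864\pi}\,{\alpha F^2\over\delta m_\pi^2}.
\label{low}
\end{equation}
For $F=92.2$ MeV and $\delta m_\pi^2=1261$ MeV$^2$ the right side is $2.2\times10^{-3}$.
Through $w_j>w_1^j/(j!)^2$, the mass difference bounds all the higher coefficients from
below too.

The constant in Eq.~(\ref{low}) is close to the best that $p\ge0$ and $W\ge0$ can give.
Let $p$ be the convolution of ${2\over\pi}(1-r^2)\theta(1-r)$ with itself. Then $W$ is a
square, $p(0)=4/3\pi$ and $\langle r^2\rangle=2/3$. So $I\langle r^2\rangle=32/9$, which
exceeds $242/81$ by $19\%$.

\medskip
A bound on $L_{10}$ from the other side follows by bringing in the pion, and it involves
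$L_9$. Consider
\begin{equation}
T^\rho=i\int d^4y\,e^{-iqy}\langle\pi,\bk|T\,R^\rho(0)\,k\cdot L(y)|0\rangle .
\end{equation}
Let $P=q(0,\bk)$ be the pion momentum and $\Delta=P-q$. Separate the Goldstone pole,
$T^\rho=N^\rho+\Delta^\rho M/\Delta^2$, with $N^\rho$ regular at $\Delta^2=0$.
Conservation of $R$ gives $\Delta\cdot N=-M$.

Let $q\to q(s,\bk)$ while keeping $n\cdot\Delta=0$. Then $\Delta\to-sn/2$, and
$H(s)\equiv n\cdot T=n\cdot N=2M/s$. In this limit $M$ is a constant times the amplitude
for $k\cdot L$ to create two Goldstone bosons with momenta $P$ and $-\Delta$. That
amplitude is proportional to $k\cdot(P+\Delta)\,G_\pi(-s)=-\bk^2G_\pi(-s)$. The constant
is fixed by the pion pole of $H$ at $s=0$, which is $2\rho_{\pi\pi}(0)c_\pi/(-s)$ with
$2\rho_{\pi\pi}(0)=1$. Thus
\begin{equation}
H(s)={c_\pi(\bk)\,G_\pi(-s)\over-s}.
\label{H}
\end{equation}

Up to a constant factor, $H$ is the pion residue of ${\cal T}$ in $s_2$ at
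$\bk_1=\bk_2=\bk$. So (C) gives
\begin{equation}
H(-\bk^2)=2\lim_{\Lambda\to\infty}\langle\pi|\rho(0)|\psi_\Lambda(\bk)\rangle .
\end{equation}
Choose the phase of the pion so that $c_\pi=F\bk^2/\sqrt2$, and define
$a(\bk)=\sqrt2\,\rho(-\bk)|\pi\rangle$. Then
\begin{equation}
\langle a(\bk')|a(\bk)\rangle=G_\pi\big((\bk-\bk')^2\big),\qquad
\lim_{\Lambda\to\infty}\langle a(\bk)|v_\Lambda(\bk)\rangle=G_\pi(\bk^2).
\label{av}
\end{equation}

The $a(\bk)$ are unit vectors, and $\|v_\Lambda(\bk)\|\to1$ by Eq.~(\ref{gram}). The angle
$\arccos{\rm Re}\langle x|y\rangle$ between unit vectors obeys the triangle inequality.
Apply it along the chain $v_\Lambda(\bk)$, $a(\bk)$, $a(\bk')$, $v_\Lambda(\bk')$. Let
$\Lambda\to\infty$ and then $\bk'\to0$, so that the last angle tends to zero.
Eqs.~(\ref{gram}) and (\ref{av}) give $\arccos W\le2\arccos G_\pi$. Consequently
\begin{equation}
2G_\pi(Q^2)^2-1\ \le\ W(Q^2)\ \le\ 1
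\label{two}
\end{equation}
at every spacelike momentum where $G_\pi\ge0$. The upper limit follows from
Eq.~(\ref{main}) and needs no such condition. At first order in $Q^2$, the lower limit is
\begin{equation}
-L_{10}\le2L_9 .
\label{up}
\end{equation}

A one-loop model provides a check of Eqs.~(\ref{main}) and (\ref{up}). Take two multiplets
of free scalars of mass $m$, carrying the left and right flavor and mixed by
$\varepsilon\,\phi_R^\dagger U\phi_L+{\rm h.c.}$ To lowest order in $\varepsilon$, with
$\bar x=1-x$ and $\bar y=1-y$,
\begin{equation}
W=\int_0^1dx\,{6x\bar x\,m^2\over m^2+x\bar xQ^2},\qquad
G_\pi=\int_0^1dx\int_0^1dy\,{6x\bar x\,m^2\over m^2+\bar x^2y\bar yQ^2}.
\end{equation}
The density $p$ is a positive superposition of $K_0$ functions. The slopes of $W$ and
$G_\pi$ are $-1/5m^2$ and $-1/20m^2$. Hence $-L_{10}=2L_9$, and the factor 2 in
Eq.~(\ref{up}) is attained.

\medskip
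The bounds are compared with the values of Table 1 in Table 3. The comparison is
indicative, since the measured coefficients contain $1/N_C$ and quark mass corrections
and depend on the renormalization scale. Li's values of $L_9$ and $L_{10}$ satisfy the
bounds. By Eq.~(\ref{C87}), any large $N_C$ theory that obeys (A)--(C) and has his value
of $L_{10}$ must have $C_{87}>2.9\times10^{-3}$ GeV$^{-2}$.

\begin{table}[h]
\begin{center}
\caption{The bounds, compared with models and data}
\begin{tabular}{|c|c|c|c|c|}\hline
&Bound&Ref.~[3]&Lowest mesons [5]&Data\\ \hline
$-10^3L_{10}$&$\ge2.2$&$7.1$&$5.4$&$4.06$ [4]\\ \hline
$-L_{10}/L_9$&$\le2$&$0.86$&&$0.81$ [1]\\ \hline
$2F^2C_{87}/L_{10}^2$&$>1$&&$3.1$&$5.0$ [4]\\ \hline
$m_{a_1}/m_\rho$&$\ge1$&&$\sqrt2$&$1.6$\\ \hline
\end{tabular}
\end{center}
\end{table}

In summary, the normalized left--right correlator of large $N_C$ QCD is the Fourier
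transform of a probability density on the transverse plane. Its chiral coefficients are
the moments of that density, so their signs and the inequalities (\ref{hankel}) hold at
every order of ChPT. The same density orders the $\rho$ and $a_1$ masses. Together with
Witten's inequality and the pion form factor, it confines $L_{10}$ to the interval given
by Eqs.~(\ref{low}) and (\ref{up}).

These results are bounds rather than values, and they do not concern $L_1,\ldots,L_8$.
They rest on (A)--(C), which are standard properties of large $N_C$ QCD but are not
mathematically established from its Lagrangian. They require no ansatz for the meson
fields and no truncation of the spectrum. Eq.~(\ref{K0}) involves only two-point
functions, so it can be tested directly on the lattice at large $N_C$.

\end{document}
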